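\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bM}{{\partial M}}
\newcommand{\Col}{\mathcal{C}}
\newcommand{\Xdb}{\overline{X}_d}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Area}{\operatorname{Area}}

\title{{\sc Uniformising surfaces with boundary by a single minimisation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Rupflin's theorem that each conformal structure on a compact surface with boundary and negative Euler characteristic contains exactly one hyperbolic metric whose boundary curves have constant geodesic curvature and total curvature $d>0$. The metric is found by minimising one functional, and an elementary inequality shows that this functional has no other critical point.
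\end{abstract}

\maketitle

\section{Introduction}

A conformal structure on a surface is shared by a large family of Riemannian metrics. One can ask which curvatures occur within this family, and whether it has a distinguished member.

On closed surfaces the first question was studied by Berger \cite{Berger} and by Kazdan and Warner \cite{KW}, and on surfaces with boundary by Cherrier \cite{Cherrier}. For negative Euler characteristic, L\'opez-Soriano, Malchiodi and Ruiz \cite{LMR} showed that a Gauss curvature $K<0$ and a geodesic curvature $h<\sqrt{\abs K}$ can be prescribed together, and that the solution is unique if $h\leq 0$.

The second question is answered for closed surfaces by the uniformisation theorem. In the presence of a boundary, Osgood, Phillips and Sarnak \cite{OPS} singled out the metrics of constant curvature with geodesic boundary and the flat metrics with boundary of constant curvature, and Brendle \cite{Brendle} treated intermediate cases in which the two curvatures have the same sign. With geometric flows in mind, Rupflin \cite{R} introduced representatives for which the signs are opposite, and whose boundary curves stay longer than a given number $d$ however the conformal structure degenerates.

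To state her result, which combines Theorem 1.1 and Lemma 3.2 of \cite{R}, we set for $\ell,d>0$
\[
\rho_\ell(s)=\frac{\ell}{2\pi\cos(\frac{\ell s}{2\pi})},\quad
X(\ell)=\tfrac{2\pi}{\ell}\big(\tfrac\pi2-\arctan\sinh\tfrac\ell2\big),\quad
\Xdb(\ell)=\tfrac{2\pi}{\ell}\big(\tfrac\pi2-\arctan\tfrac\ell d\big).
\]
Surfaces are connected, metrics are smooth up to the boundary, $S^1=\mathbb R/2\pi\mathbb Z$, and the geodesic curvature $k_g$ is signed so that it is positive on the boundary of a Euclidean disc.

\begin{thm}[Rupflin]\label{thm:main}
Let $d>0$, and let $M$ be a compact oriented surface with $\chi(M)<0$ and boundary curves $\Gamma_1,\ldots,\Gamma_k$.
\begin{enumerate}
\item[(i)] Each conformal structure on $M$ contains exactly one metric $g$ with
\begin{equation}\label{eq:Md}
K_g\equiv-1\ \text{ in } M,\qquad k_g\cdot L_g(\Gamma_i)\equiv d\ \text{ on }\Gamma_i,\quad i=1,\ldots,k.
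\end{equation}
\item[(ii)] If $g$ satisfies \eqref{eq:Md}, then each $\Gamma_i$ is homotopic to exactly one simple closed geodesic $\gamma_i$. This geodesic lies in the interior of $M$, and its length $\ell_i$ satisfies
\[
L_g(\Gamma_i)^2-\ell_i^2=d^2.
\]
The $\gamma_i$ have pairwise disjoint neighbourhoods isometric to
\[
\big((-X(\ell_i),\Xdb(\ell_i)]\times S^1,\ \rho_{\ell_i}(s)^2(ds^2+d\theta^2)\big),
\]
in which $\gamma_i=\{s=0\}$ and $\Gamma_i=\{s=\Xdb(\ell_i)\}$.
\end{enumerate}
\end{thm}

The proof in \cite{R} first constructs a hyperbolic metric $g_c$ with boundary curvatures $c_i$ for every $c\in[0,1)^k$. A priori estimates for the nonlinear and the linearised equation then show that $g_c$ is unique and is a $C^1$ function of $c$. Finally, the map $c\mapsto (c_iL_{g_c}(\Gamma_i))_i$ is shown to be proper and nondegenerate, and is inverted by Hadamard's theorem.

We dispense with the family $g_c$, and so with all of these steps. The metrics satisfying \eqref{eq:Md} are the critical points of a single functional, in which the boundary lengths appear only through their logarithms. A logarithm grows so slowly that the crudest trace estimate gives a minimiser for every $d$. The main point is uniqueness: by completing a square we show that \emph{every} critical point is a strict global minimiser. The bound $k_g<1$ is a consequence of the argument, and the uniformisation theorem is not needed.

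Logarithmic boundary terms are familiar from \cite{OPS} and from mean field equations, see e.g.\ \cite{BL}. Two further ideas are taken from \cite{R}, and we prove both in the form needed here: the comparison of $\Gamma_i$ with circles that ends the proof of Lemma \ref{lemma:collar}, and the trace inequality of Lemma \ref{lemma:trace}, compare \cite[Lemmas 2.5 and 2.8]{R}. Our estimate \eqref{est:main} can be seen as a global counterpart of the positivity of the linearised problem that Rupflin derives from this inequality. Her compactness result \cite[Theorem 1.2]{R} is a separate consequence of (ii) and the Deligne--Mumford theorem, and we do not revisit it.

Section \ref{sect:2} treats the variational problem, and Section \ref{sect:3} deduces Theorem \ref{thm:main}. Two routine analytic facts are recorded in the appendix.

\section{Hyperbolic surfaces with boundary curves of prescribed total curvature}\label{sect:2}

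Let $M$ and $d$ be as in Theorem \ref{thm:main}, and fix any metric $g_0$ in the given conformal class. An index $0$ refers to this metric, and $n$ is its outer unit normal. The curvatures of $g=e^{2u}g_0$ are given by $K_ge^{2u}=K_0-\Delta_0u$ and $k_ge^u=k_0+\partial_nu$. Writing $L_i(u)=\int_{\Gamma_i}e^u\,dS_0$, we see that \eqref{eq:Md} is equivalent to
\begin{equation}\label{eq:PDE}
\Delta_0u=K_0+e^{2u}\ \text{ in }M,\qquad \partial_nu+k_0=\frac{d}{L_i(u)}\,e^u\ \text{ on }\Gamma_i .
\end{equation}
The weak form of this problem asks that, for all $w\in C^\infty(M)$,
\begin{equation}\label{eq:weak}
\int_M\big(\langle\nabla u,\nabla w\rangle_0+K_0w+e^{2u}w\big)\,dv_0+\int_\bM k_0w\,dS_0
=\sum_i\frac{d}{L_i(u)}\int_{\Gamma_i}e^uw\,dS_0 .
\end{equation}
This is the Euler--Lagrange equation of
\[
J(u)=\int_M\big(\abs{\nabla u}_0^2+e^{2u}+2K_0u\big)\,dv_0+2\int_\bM k_0u\,dS_0-2d\sum_i\log L_i(u),
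\]
which is finite on $H^1(M)$ by Lemma \ref{lemma:standard}(a). The aim of this section is the following result.

\begin{prop}\label{prop:main}
The problem \eqref{eq:PDE} has a smooth solution. If $u$ is any smooth solution and $g=e^{2u}g_0$, then $\bar c:=\max_{\bM}k_g<1$, and for all $w\in C^\infty(M)$
\begin{equation}\label{est:main}
J(u+w)-J(u)\geq(1-\bar c)\int_M\big(\abs{\nabla w}_g^2+(e^w-1)^2\big)\,dv_g .
\end{equation}
\end{prop}

\begin{proof}[Proof of existence]
For $u\in H^1(M)$ let $E=\int_M(\abs{\nabla u}_0^2+e^{2u})\,dv_0$ and let $\bar u$ be the mean of $u$ over $(M,g_0)$. Constants $C$ depend only on $(M,g_0)$ and $d$. The trace theorem for $W^{1,1}(M)$ gives
\[
L_i(u)\leq C\int_Me^u(1+\abs{\nabla u}_0)\,dv_0\leq C(1+E).
\]
By the Gauss--Bonnet formula and the Poincar\'e and trace inequalities for $u-\bar u$,
\[
\int_MK_0u\,dv_0+\int_\bM k_0u\,dS_0\geq2\pi\chi(M)\bar u-C\sqrt E .
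\]
Both $\sqrt E$ and $\log(1+E)$ grow sublinearly in $E$. Hence, using Jensen's inequality in the second step,
\begin{align*}
J(u)&\geq\tfrac12E+4\pi\chi(M)\bar u-C\\
&\geq\tfrac12\norm{\nabla u}_{L^2}^2+\tfrac12\Area(M,g_0)\,e^{2\bar u}+4\pi\chi(M)\bar u-C .
\end{align*}
As $\chi(M)<0$, the terms involving $\bar u$ tend to $+\infty$ when $\bar u\to\pm\infty$. So $J$ is bounded below, and a minimising sequence is bounded in $H^1(M)$ and has a weakly convergent subsequence. The Dirichlet integral is weakly lower semicontinuous, and the other terms of $J$ are weakly continuous by Lemma \ref{lemma:standard}(a). The limit is therefore a minimiser. It satisfies \eqref{eq:weak}, and is a smooth solution of \eqref{eq:PDE} by Lemma \ref{lemma:standard}(b).
\end{proof}

For the remaining claims we need to know what a solution looks like near the boundary. We use the classical description of hyperbolic ends, see e.g.\ \cite[Chapter 2]{Borthwick}. Let $N$ be a complete oriented hyperbolic surface without boundary, of finite topological type and with $\chi(N)<0$, all of whose ends have infinite area. Then $N$ consists of a compact surface bounded by disjoint simple closed geodesics, together with one \emph{funnel} for each end. The funnel attached along a geodesic of length $\ell$ is $[0,\infty)\times S^1$ with the metric
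\begin{equation}\label{eq:funnel}
G_\ell=dr^2+\big(\tfrac{\ell}{2\pi}\big)^2\cosh^2 r\,d\theta^2 .
\end{equation}
Note that the boundary of the region $\{r\leq a\}$ has geodesic curvature $\tanh a$ along $\{r=a\}$.

\begin{lemma}\label{lemma:collar}
Let $g$ be a hyperbolic metric on $M$ with $k_g\equiv c_i>0$ on each $\Gamma_i$. Then $M$ consists of a compact surface $M_0$, bounded by simple closed geodesics $\gamma_1,\ldots,\gamma_k$ in the interior of $M$, and of disjoint cylinders $\Col_i^+$ with boundary $\gamma_i\cup\Gamma_i$. With $\ell_i=L_g(\gamma_i)$, we have
\[
(\Col_i^+,g)\cong\big([0,r_i]\times S^1,G_{\ell_i}\big),\qquad\text{where }\tanh r_i=c_i .
\]
In particular $c_i<1$. No closed geodesic other than $\gamma_i$ is homotopic to $\Gamma_i$.
\end{lemma}

\begin{proof}
Let $\sigma$ be arclength on $\Gamma_i$ and let $-t$ be the distance to $\Gamma_i$. By the Jacobi equation, near $\Gamma_i$
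\[
g=dt^2+h(t)^2d\sigma^2,\qquad h(t)=\cosh t+c_i\sinh t .
\]
The same formula for $t\geq0$ attaches a cylinder $Z_i=[0,\infty)\times\Gamma_i$ of infinite area smoothly to $M$. Doing this for all $i$ gives a complete hyperbolic surface $N$ as above. Let $M_0$ be its compact part, $F_i$ the funnel belonging to the end $Z_i$, and $\gamma_i=\partial F_i$.

No closed geodesic meets $Z_i$. Otherwise $t$ would have a local maximum along it at a point with $t\geq0$, whereas the geodesic equation gives $\ddot t=hh'\dot\sigma^2>0$ at such a point. So all $\gamma_j$ lie in the interior of $M$, and the connected set $Z_i$ lies in the interior of $F_i$. In particular $M_0\subset M$ and $F_i\cap\bM=\Gamma_i$.

Let $0<r_-\leq r_+$ be the extreme values on $\Gamma_i$ of the coordinate $r$ of $F_i$. The subsets $\{r<r_-\}$ and $\{r>r_+\}$ of $F_i$ are connected and avoid $\bM$. The first contains $\gamma_i$ and the second is unbounded, so
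\[
\{r\leq r_-\}\subset M\cap F_i\subset\{r\leq r_+\}.
\]
Both circles $\{r=r_\pm\}$ touch $\Gamma_i$. Comparing curvatures at the points of contact gives $\tanh r_-\geq c_i\geq\tanh r_+$. Thus $r_-=r_+=:r_i$, and $\Col_i^+:=M\cap F_i$ is as claimed. The last statement holds because a free homotopy class in the complete hyperbolic surface $N$ contains at most one closed geodesic.
\end{proof}

\begin{lemma}\label{lemma:trace}
For $g$ as in Lemma \ref{lemma:collar}, $\bar c=\max_ic_i$ and every smooth $f\geq0$,
\[
\int_\bM k_gf\,dS_g\leq\int_M\big(f+\bar c\,\abs{\nabla f}_g\big)\,dv_g .
\]
\end{lemma}

\begin{proof}
We have $dv_g=\frac{\ell_i}{2\pi}\cosh r\,dr\,d\theta$ on $\Col_i^+$ and $k_g\,dS_g=\frac{\ell_i}{2\pi}\sinh r_i\,d\theta$ on $\Gamma_i$. Integrating $\partial_r(f\sinh r)$ over $[0,r_i]\times S^1$ therefore gives
\[
\int_{\Gamma_i}k_gf\,dS_g=\int_{\Col_i^+}\big(f+\tanh r\;\partial_rf\big)\,dv_g .
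\]
Now use $0\leq\tanh r\leq\bar c$ and sum over the disjoint cylinders.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{prop:main}]
Let $u$ be a smooth solution and $g=e^{2u}g_0$. Then $k_g=d/L_i(u)>0$ on $\Gamma_i$, so $\bar c<1$ by Lemma \ref{lemma:collar}. We expand $J(u+w)$ and use \eqref{eq:weak} to eliminate the terms containing $\nabla u$, $K_0$ and $k_0$. As the Dirichlet integral is conformally invariant, this gives
\begin{align*}
J(u+w)-J(u)={}&\int_M\big(\abs{\nabla w}_g^2+e^{2w}-1-2w\big)\,dv_g\\
&+2\int_\bM k_gw\,dS_g-2d\sum_i\log\frac{L_i(u+w)}{L_i(u)} .
\end{align*}
Since $\log x\leq x-1$,
\[
d\log\frac{L_i(u+w)}{L_i(u)}\leq\frac{d}{L_i(u)}\big(L_i(u+w)-L_i(u)\big)=\int_{\Gamma_i}k_g(e^w-1)\,dS_g .
\]
The function $f=e^w-1-w$ is nonnegative and satisfies
\[
e^{2w}-1-2w=(e^w-1)^2+2f,\qquad\nabla f=(e^w-1)\nabla w .
\]
Applying Lemma \ref{lemma:trace} to $f$, we conclude that
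\begin{align*}
J(u+w)-J(u)&\geq\int_M\big(\abs{\nabla w}_g^2+(e^w-1)^2+2f\big)\,dv_g-2\int_\bM k_gf\,dS_g\\
&\geq\int_M\big(\abs{\nabla w}_g^2+(e^w-1)^2-2\bar c\,\abs{e^w-1}\,\abs{\nabla w}_g\big)\,dv_g .
\end{align*}
The inequality $2ab\leq a^2+b^2$ now yields \eqref{est:main}.
\end{proof}

\section{Proof of the main result}\label{sect:3}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Proposition \ref{prop:main} provides a solution of \eqref{eq:PDE}, and hence a metric satisfying \eqref{eq:Md}. If $u_1\neq u_2$ were two solutions, then \eqref{est:main} would give both $J(u_2)>J(u_1)$ and $J(u_1)>J(u_2)$.

(ii) Lemma \ref{lemma:collar} applies with $c_i=d/L_g(\Gamma_i)$. It provides the unique geodesics $\gamma_i$, and shows that
\[
L_g(\Gamma_i)=\ell_i\cosh r_i,\qquad d=L_g(\Gamma_i)\tanh r_i=\ell_i\sinh r_i .
\]
Thus $L_g(\Gamma_i)^2-\ell_i^2=d^2$.

The classical collar lemma, see \cite[Theorem 4.1.1]{Buser}, states that disjoint simple closed geodesics of lengths $\ell_i$ on a closed oriented hyperbolic surface have disjoint neighbourhoods isometric to $((-\omega_i,\omega_i)\times S^1,G_{\ell_i})$, where $\sinh\omega_i=1/\sinh(\ell_i/2)$. We apply it to the $\gamma_i$ in the double of $M_0$, and join the half of each collar that lies in $M_0$ to $\Col_i^+$. This gives disjoint neighbourhoods of the $\gamma_i$ in $M$ that are isometric to $((-\omega_i,r_i]\times S^1,G_{\ell_i})$.

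Finally we substitute $\sinh r=\tan(\frac{\ell_is}{2\pi})$. Then $\frac{\ell_i}{2\pi}\cosh r=\rho_{\ell_i}(s)$ and $dr=\rho_{\ell_i}(s)\,ds$, so $G_{\ell_i}=\rho_{\ell_i}^2(ds^2+d\theta^2)$. As $\sinh\omega_i=1/\sinh(\ell_i/2)$ and $\sinh r_i=d/\ell_i$, the values $r=-\omega_i,\,0,\,r_i$ correspond to $s=-X(\ell_i),\,0,\,\Xdb(\ell_i)$.
\end{proof}

\section{Appendix}

The following facts are standard, compare \cite{Cherrier}. We derive them from Trudinger's inequality and linear elliptic theory.

\begin{lemma}\label{lemma:standard}
\begin{enumerate}
\item[(a)] If $u\in H^1(M)$, then $e^u\in W^{1,3/2}(M)$. If $u_j\rightharpoonup u$ in $H^1(M)$, then $e^{u_j}\to e^u$ in $L^2(M)$ and in $L^1(\bM)$.
\item[(b)] Every $u\in H^1(M)$ satisfying \eqref{eq:weak} is smooth up to the boundary.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Trudinger's inequality \cite{Trudinger}, $\norm{e^u}_{L^p}$ is bounded on bounded subsets of $H^1(M)$ for each $p<\infty$. Since $\norm{e^u\nabla u}_{L^{3/2}}\leq\norm{e^u}_{L^6}\norm{\nabla u}_{L^2}$, the same is true of $\norm{e^u}_{W^{1,3/2}}$. If $u_j\rightharpoonup u$, then $u_j\to u$ in $L^2(M)$, and so $e^{u_j}\rightharpoonup e^u$ in $W^{1,3/2}(M)$. The embedding of this space in $L^2(M)$ and its trace map to $L^1(\bM)$ are compact.

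(b) We use the regularity theorem for the Neumann problem, see e.g.\ \cite[Chapter 3]{Wehrheim}. For $m\geq1$ and $1<p<\infty$ it states that a weak solution of $\Delta_0u=\phi$, $\partial_nu=\psi$ lies in $W^{m+1,p}(M)$ if $\phi\in W^{m-1,p}(M)$ and $\psi$ is the trace of a function in $W^{m,p}(M)$. By (a), applied to $u$ and $2u$, the case $m=1$, $p=3/2$ gives $u\in W^{2,3/2}(M)$. For $m\geq2$ the space $W^{m,3/2}(M)$ is a Banach algebra, so it contains $e^u$ and $e^{2u}$ whenever it contains $u$. By induction, $u\in W^{m,3/2}(M)$ for all $m$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} L. Battaglia and R. L\'opez-Soriano, \emph{A double mean field equation related to a curvature prescription problem}, arXiv:1906.10934.

\bibitem{Berger} M. S. Berger, \emph{Riemannian structures of prescribed Gaussian curvature for compact 2-manifolds}, J. Differential Geom. \textbf{5} (1971), 325--332.

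\bibitem{Borthwick} D. Borthwick, \emph{Spectral theory of infinite-area hyperbolic surfaces}, 2nd ed., Birkh\"auser (2016).

\bibitem{Brendle} S. Brendle, \emph{A family of curvature flows on surfaces with boundary}, Math. Z. \textbf{241} (2002), 829--869.

\bibitem{Buser} P. Buser, \emph{Geometry and spectra of compact Riemann surfaces}, Birkh\"auser (1992).

\bibitem{Cherrier} P. Cherrier, \emph{Probl\`emes de Neumann non lin\'eaires sur les vari\'et\'es riemanniennes}, J. Funct. Anal. \textbf{57} (1984), 154--206.

\bibitem{KW} J. Kazdan and F. W. Warner, \emph{Curvature functions for compact 2-manifolds}, Ann. of Math. \textbf{99} (1974), 14--47.

\bibitem{LMR} R. L\'opez-Soriano, A. Malchiodi and D. Ruiz, \emph{Conformal metrics with prescribed Gaussian and geodesic curvatures}, arXiv:1806.11533.

\bibitem{OPS} B. Osgood, R. Phillips and P. Sarnak, \emph{Extremals of determinants of Laplacians}, J. Funct. Anal. \textbf{80} (1988), 148--211.

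\bibitem{R} M. Rupflin, \emph{Hyperbolic metrics on surfaces with boundary}, arXiv:1807.04464.

\bibitem{Trudinger} N. Trudinger, \emph{On imbeddings into Orlicz spaces and some applications}, J. Math. Mech. \textbf{17} (1967), 473--483.

\bibitem{Wehrheim} K. Wehrheim, \emph{Uhlenbeck compactness}, EMS Series of Lectures in Mathematics, European Mathematical Society (2004).

\end{thebibliography}

\end{document}
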